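# The classification of complete intersection edge rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all graphs, with or without loops, whose toric ideal is a complete intersection. For simple graphs we show that generation up to radical by height-many binomials already forces this property, in every characteristic. We also determine which simple graphs have a complete intersection initial ideal, decide which complete intersection graphs are planar, and give a linear-time recognition algorithm.

## 1. Introduction

Graphs are finite and have no parallel edges. Loops are allowed and count as odd cycles; a graph without loops is *simple*. Fix a field $\Bbbk$. The toric ideal $I_G$ of $G=(V,E)$ is the kernel of
$$\Bbbk[x_e:e\in E]\to\Bbbk[t_v:v\in V],\qquad x_{uv}\mapsto t_ut_v .$$
Every algebra generated by monomials of degree two is the image of such a map.

Let $h(G)$ be the height of $I_G$. We call $G$ a *complete intersection* (CI) if $I_G$ is generated by $h(G)$ elements. We call it a *binomial set-theoretic CI* if $I_G$ is the radical of an ideal generated by $h(G)$ binomials. A graph is CI exactly when its components are.

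### Previous results

All of the following concern simple graphs.

* Gitler, Reyes and Villarreal [GRV] proved that a bipartite graph is CI if and only if it is a ring graph. Katzman [K] had shown that these graphs are planar. García-Marco, Márquez-Corbella and Tatakis [GMT, Corollary 4.7] showed that they have a CI initial ideal.
* Tatakis and Thoma [TT] proved that a connected CI graph has at most two non-bipartite blocks. They also proved that a connected graph is CI if and only if its blocks are CI and all but at most one of the minimal generators come from even cycles. This criterion presupposes the generators and does not describe the non-bipartite blocks.
* Bermejo, García-Marco and Reyes [BGR] gave a polynomial-time recognition algorithm and classified the 3-regular CI graphs. They showed that a connected CI graph splits into an induced bipartite ring graph $R$ and an induced subgraph $C$ spanned by at most two odd cycles. They listed the CI graphs for which $R$ is 2-connected and $C$ is connected.

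We give the classification with no restriction on the graph.

### The graphs

Consider two operations.

* **(O1)** Join a new vertex to one old vertex.
* **(O2)** Add an *ear* on a non-loop edge $uv$, that is, a $u$–$v$ path of odd length at least 3 with new internal vertices. The even cycle formed by $uv$ and the ear is a *cell*.

A graph obtained from $G'$ by a possibly empty sequence of these operations is an *extension* of $G'$. It contains $G'$ as an induced subgraph. In this paper a *ring graph* is an extension of a single vertex. These are the connected bipartite ring graphs of [GRV].

A *strip* with *rungs* $r_0,\dots,r_k$ ($k\ge1$) is built from an edge $r_0$ as follows: for $i=1,\dots,k$, add an ear on $r_{i-1}$ and choose an edge $r_i$ of that ear. Thus a strip is a polygon cut into $k$ cells by the chords $r_1,\dots,r_{k-1}$.

If the *end rungs* $r_0,r_k$ share a vertex $y$, then by construction all rungs contain $y$. We then call the strip a *fan* with apex $y$. We also regard a path $pyq$ as a *trivial fan* with end rungs $yp,yq$.

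In the following definitions, added paths have new internal vertices, and an odd path may be a single edge.

* A **pinched ring graph** is obtained from a ring graph by identifying two non-adjacent vertices of opposite colours.
* A **band** is obtained from a strip with disjoint end rungs $bw$ and $b'w'$, where $b,b'$ have the same colour, by adding disjoint odd paths $P$ from $b$ to $b'$ and $Q$ from $w$ to $w'$. These paths and the end rungs form the even *closing cycle*.
* A *bell* with apex $y$ is either a loop at $y$, or a fan with end rungs $yp,yq$ together with an odd path $P$ from $p$ to $q$. If the fan is trivial, the bell is an odd cycle. If it is not, we call the bell a *wheel*.
* A **dumbbell** consists of two disjoint bells whose apexes are joined by a path, the *bar*. The bar may have length 0, meaning that the apexes are identified, unless both bells are loops.

Wheels and special cases of bands appear in [BGR]. Graphs with loops need one more operation.

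* **(O3)** Choose a loop, and attach a dumbbell that has this loop as one bell and is otherwise new.

### Results

**Theorem A.** *For a connected simple graph $G$ and any field, the following are equivalent.*

1. *$G$ is CI.*
2. *$G$ is a binomial set-theoretic CI.*
3. *$G$ is a ring graph, a pinched ring graph, an extension of a band, or an extension of a loopless dumbbell.*

**Theorem B.** *Let $G$ be connected and let $\ell$ be any loop of $G$. Then $G$ is CI if and only if it can be built from $\ell$ by (O1), (O2) and (O3).*

Loops change the picture. A tree with a loop at every vertex is CI, so the bounds of [TT] fail. The implication (2)⇒(1) also fails: the triangle with three loops gives the Veronese surface, which is not a complete intersection but is cut out by the three binomials $x_{uv}^2-x_{uu}x_{vv}$ in characteristic 2.

**Theorem C.** *Let $G$ be a connected simple CI graph. Some initial ideal of $I_G$ is a complete intersection if and only if $G$ is not an extension of a dumbbell with two wheels and a bar of even length.*

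In the strip of a band, deleting the two end rungs from the boundary polygon leaves two paths, the *sides*. The band is *twisted* if the sides join $b$ to $w'$ and $w$ to $b'$.

**Theorem D.** *Every connected CI graph embeds in the projective plane. It is non-planar if and only if it is an extension of a twisted band with three pairwise disjoint rungs.*

**Theorem E.** *One can decide in time $O(|V|+|E|)$ whether a graph is CI and, if it is, output a minimal generating set of $I_G$.*

I recall that Tatakis and Thoma have announced a structure theorem and a planarity criterion for simple graphs, under the title *The structure of complete intersection graphs and their planarity*. I have not seen a text of that work. It may overlap with (1)⇔(3) of Theorem A and with Theorem D. To my knowledge it does not concern condition (2), loops, initial ideals or linear-time recognition.

The proof starts from a semigroup gluing and records how the components of its two halves meet. The resulting auxiliary graph has cycle rank at most two, which leaves only a few configurations.

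## 2. Tools

Let $\partial:\mathbb Z^E\to\mathbb Z^V$ send the edge $uv$ to $u+v$, and put $L_G=\ker\partial$. Then $h(G)=\operatorname{rank}L_G$, and $I_G$ is generated by the binomials $f_z=x^{z^+}-x^{z^-}$ with $z\in L_G$. For a subgraph or edge set $K$, let $\mathbb ZK$ and $\mathbb NK$ be the group and the monoid generated by the vectors $\partial e$, $e\in K$.

We use three published results. In each, $E=E_1\sqcup E_2$ denotes a partition with $\mathbb ZE_1\cap\mathbb ZE_2=\mathbb Za$ and $a\neq0$.

* **(G1)** (Rosales [R].) If $a=\partial u_1=\partial u_2$ with $u_i\in\mathbb N^{E_i}$, then $I_G=I_{E_1}+I_{E_2}+(x^{u_1}-x^{u_2})$.
* **(G2)** (Fischer–Morris–Shapiro [FMS].) If $G$ is CI and $h(G)>0$, there is such a partition with both parts CI and $a\in\mathbb NE_1\cap\mathbb NE_2$.
* **(G3)** (Barile–Morales–Thoma [BMT].) If $G$ is a binomial set-theoretic CI and $h(G)>0$, there is such a partition with both parts binomial set-theoretic CI and $\nu a\in\mathbb NE_1\cap\mathbb NE_2$ for some integer $\nu\ge1$.

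In characteristic $p$, (G3) is the characterization in [BMT] by complete $p$-gluing. In characteristic 0, [BMT] shows that $G$ is CI, and (G2) applies.

**Lemma 1.** *Let $K$ be connected. If $K$ is bipartite with colouring $\varepsilon:V(K)\to\{\pm1\}$, then $\mathbb ZK=\{c\in\mathbb Z^{V(K)}:\sum\varepsilon(v)c_v=0\}$. Otherwise $\mathbb ZK=\{c\in\mathbb Z^{V(K)}:\sum c_v\text{ is even}\}$.*

*Proof.* The quotient by $\mathbb ZK$ is defined by the relations $u=-v$ for the edges $uv$. It is generated by any one vertex, which has infinite order if $K$ is bipartite and order 2 otherwise. ∎

For simple CI graphs the next lemma is in [TT] and [BGR]. We follow the argument of [BGR].

**Lemma 2.** *Being CI, and being a binomial set-theoretic CI, pass to induced subgraphs.*

*Proof.* Take $h(G)$ binomials generating $I_G$ (up to radical), and let $W\subseteq V$. Set the variables outside $G[W]$ to zero. A monomial $x^u$ survives exactly when $\partial u$ is supported in $W$, so each binomial is either unchanged or killed. The unchanged ones generate $I_{G[W]}$ (up to radical). They are part of a homogeneous regular sequence, so their number is $h(G[W])$. ∎

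**Lemma 3.** *Let $R$ be a ring graph.*

*(a) $R$ is an extension of each of its vertices and of each of its edges.*

*(b) Let $e\ne e'$ be edges. If they lie in one block, then $R$ is an extension of a strip with end rungs $e,e'$. Otherwise $R=R_1\cup R_2$, where $R_1\ni e$ and $R_2\ni e'$ are ring graphs meeting in one vertex.*

*(c) The cells of $R$ are exactly its chordless cycles.*

*Proof.* (O1) creates a block and (O2) enlarges one. So in each block the incidence graph between edges and cells is a tree $T$. Unless it is a single edge, the block is obtained by gluing its cells along edges as prescribed by $T$. These gluings can be performed in any order that grows a subtree of $T$.

Hence a block is an extension of any of its edges, and so of any of its vertices. It is also an extension of the strip formed by the cells on the path from $e$ to $e'$ in $T$. Attaching blocks along the block tree now gives (a) and (b).

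For (c), use induction. An ear on $uv$ adds no edge between old vertices, and every cycle through it other than the new cell has the chord $uv$. ∎

## 3. The listed graphs are complete intersections

**Lemma 4.** *Let $F_+,F_-$ be edge-disjoint, possibly empty, subgraphs of $G$. Let $0\ne g\in L_G$ be nonnegative on $F_+$ and nonpositive on $F_-$, and suppose that $L_G=L_{F_+}+L_{F_-}+\mathbb Zg$. Then*
$$I_G=I_{F_+}+I_{F_-}+(f_g),\qquad h(G)=h(F_+)+h(F_-)+1 .$$
*In particular, $G$ is CI if $F_+$ and $F_-$ are.*

*Proof.* Put $E_1=E(F_+)\cup\operatorname{supp}g^+$, $E_2=E\setminus E_1$ and $a=\partial g^+=\partial g^-\neq0$. For $z=z_1+z_2+jg$ with $z_1\in L_{F_+}$ and $z_2\in L_{F_-}$, we have $\partial(z|_{E_1})=ja$. Hence the sum of the three lattices is direct and $\mathbb ZE_1\cap\mathbb ZE_2=\mathbb Za$. Also $j=0$ whenever $z$ is supported in $E_1$ or in $E_2$, so $L_{E_1}=L_{F_+}$ and $L_{E_2}=L_{F_-}$. Apply (G1). ∎

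The *vector* of an even cycle has entries alternately $1$ and $-1$ on its edges. Every element of $L_G$ has entries $\alpha,-\alpha,\alpha,\dots$ along a path whose internal vertices have degree two.

**Extensions.** (O1) does not change $L_G$. For (O2), let $g$ be the vector of the new cell, positive on the old edge. Subtracting a multiple of $g$ makes any element of $L_G$ vanish on the ear. So Lemma 4 applies with $F_+$ the old graph and $F_-$ empty. Thus extensions of CI graphs are CI, and in particular ring graphs are CI.

**Pinching.** Let $G$ arise from a bipartite graph $R$ by identifying vertices $b,w$ of opposite colours. For $z\in L_G$, the vector $\partial z$ computed in $R$ has the form $\mu(b-w)$. Lemma 1 gives $2\mu=0$. So $L_G=L_R$ and $I_G=I_R$.

**Bands.** Let $g$ be the vector of the closing cycle, positive on the two end rungs. Given $z\in L_G$, subtract a multiple of $g$ so that $z$ vanishes on $P$. If $\alpha$ is then its value on the end edges of $Q$, the vector $\alpha(w+w')$ lies in the group of the strip. So $\alpha=0$ by Lemma 1. Lemma 4 applies with $F_+$ the strip and $F_-$ empty.

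**Dumbbells and (O3).** Each bell has a distinguished odd cycle: the loop, or $P$ together with $yp$ and $yq$. Consider the closed walk that goes round one such cycle, along the bar, round the other cycle, and back. Let $g$ be the alternating sum of its edges. The two end rungs of a fan have the same sign in $g$. Call this sign, or the sign of the loop, the *sign of the bell*. The two bells have equal signs exactly when the bar has odd length.

Call the two bells the *ends*. In the case of (O3), replace the old loop by the whole old graph as one end. For $z\in L_G$, the restriction of $z$ to an end with apex $y$ is sent by $\partial$ to $\mu y$ for some even $\mu$. For $g$ we have $\mu=\pm2$.

Subtract a multiple of $g$ so that $\mu=0$ at one end. Then $z$ vanishes on the bar, and its restriction to each end lies in $\ker\partial$. In a bell with a fan, $p$ and $q$ have the same colour, so $z$ vanishes on $P$ by Lemma 1.

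Thus $L_G$ is the sum of $\mathbb Zg$, the lattices of the non-trivial fans and, for (O3), the lattice of the old graph. Put each of these subgraphs into $F_+$ or $F_-$ according to its sign. Two subgraphs of equal sign are vertex-disjoint, so $F_+$ and $F_-$ are CI. Lemma 4 applies.

This proves (3)⇒(1) in Theorem A and the "if" part of Theorem B. It also gives minimal generators: one for each cell, one for the closing cycle of a band, and one for each dumbbell. Their total size is $O(|E|)$. The implication (1)⇒(2) is trivial.

## 4. There are no others

Call $G$ *admissible* if it is CI, or if it is simple and a binomial set-theoretic CI. Call a connected graph *irreducible* if it is not an extension of a proper subgraph and none of its cut vertices carries a loop.

**Proposition 5.** *An irreducible admissible graph is a vertex, a loop, a pinched ring graph, a band or a dumbbell.*

We prove this together with the remaining implications of Theorems A and B, by induction on $|E|$. Let $G$ be connected and admissible.

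Suppose $G$ is an extension of a proper subgraph. That subgraph is connected, induced and contains all the loops, so Lemma 2 and induction apply. Note here that an extension of a pinched ring graph is again a pinched ring graph.

Suppose a cut vertex carries a loop $\lambda$. Write $G=G'\cup G''$, where $G',G''$ are smaller connected induced subgraphs with $G'\cap G''=\lambda$. If the given loop $\ell$ lies in $G'$, say, build $G'$ from $\ell$ and then $G''$ from $\lambda$, by induction.

So assume $G$ is irreducible. It suffices to prove Proposition 5 for $G$, since the graphs listed there have the forms required in Theorems A and B.

If $h(G)=0$, then by Lemma 1 either $G$ is a tree or it has exactly one cycle, which is odd. Having no vertex of degree one, it is a vertex, a loop or a longer odd cycle. The last is a pinched path. Assume from now on that $h(G)>0$.

### The graph of pieces

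Take $E_1,E_2,a,\nu$ from (G2) or (G3), with $\nu=1$ unless $G$ is simple. Let $G_i$ be the subgraph formed by $E_i$, without isolated vertices. Call the components of $G_1$ and of $G_2$ *pieces*. They are admissible by Lemma 2, so by induction every bipartite piece is a ring graph.

Each vertex in $S=V(G_1)\cap V(G_2)$ lies in exactly two pieces. Let $H$ be the multigraph whose *nodes* are the pieces and whose edges, called *links*, are the elements of $S$. It is connected and bipartite, and has at least two nodes. We have
$$\mathbb Za=\{c\in\mathbb Z^S:\ c|_K\in\mathbb ZK\text{ for every piece }K\},\tag{1}$$
and $\nu a|_K\in\mathbb NK$ for every piece $K$. In particular $a\ge0$. Let $H_a$ be the nonempty subgraph of $H$ formed by the links on which $a$ is positive.

Suppose there are $s$ non-bipartite and $t$ bipartite pieces. Put $\delta=1$ if $G$ is bipartite and $\delta=0$ otherwise. By Lemma 1,
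$$1=\operatorname{rank}\mathbb ZE_1+\operatorname{rank}\mathbb ZE_2-\operatorname{rank}\mathbb ZE=|S|-t+\delta .$$
So the cycle rank of $H$ is
$$|S|-s-t+1=2-s-\delta.\tag{2}$$

We record five facts.

**(F1)** *If a bipartite piece $K$ is an extension of a subgraph $K_0$ containing all its links, then $K=K_0$. No bipartite piece is a leaf of $H$ or of $H_a$.*

Indeed, $G$ is an extension of the graph obtained by replacing $K$ with $K_0$, and $G$ is irreducible. The claim for $H$ follows by Lemma 3(a). The claim for $H_a$ follows from Lemma 1.

**(F2)** *If a bipartite piece $K$ has exactly two links $u,v$ in $H_a$, then $uv$ is an edge of $K$ and $a_u=a_v$. If $K$ also has degree two in $H$, then $K$ is this edge.*

Here $\nu a|_K$ is a nonzero sum of edge vectors supported on $\{u,v\}$, and $K$ has no loops. The second assertion follows from Lemma 3(a) and (F1).

Call a cycle of $H_a$ *pendant at* its node $J$ if all its other nodes are bipartite and have degree two in $H$. By (F2) those nodes are single edges, and they are odd in number because $H$ is bipartite. They form an odd path $P$ between distinct vertices $p,q$ of $J$, whose internal vertices have degree two in $G$. The vector $a$ is constant on $V(P)$.

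**(F3)** *For a cycle pendant at $J$, the vertices $p,q$ are not adjacent in $J$. Hence, if $J$ is bipartite, it has degree at least three in $H_a$.*

Otherwise $P$ would be a parallel edge, which is excluded, or an ear, contrary to irreducibility. The second assertion follows from (F2).

**(F4)** *If, in addition, $J$ is bipartite and has degree three in $H$, then $J\cup P$ is a bell whose apex is the third link $y$ of $J$.*

The vector $\nu a|_J$ is a sum of edge vectors supported on $\{p,q,y\}$, and is positive at $p$ and $q$. By (F3), both $yp$ and $yq$ are edges of $J$. If they lie in one block, $J$ is a fan by Lemma 3(b) and (F1). Otherwise $J$ is an extension of the path $pyq$ by Lemma 3, and so equals it by (F1).

**(F5)** *If a non-bipartite piece $K$ is a leaf of $H$ and its link $y$ lies in $H_a$, then $K$ is a loop at $y$.*

A positive multiple of $y$ lies in $\mathbb NK$, so $K$ contains the loop at $y$. The other piece at $y$ therefore has a vertex other than $y$. If $K$ also had one, $y$ would be a cut vertex with a loop.

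### The cases

By (2) there are four cases.

**Case 1: $\delta=1$.** Then $s=0$, and $H$ has cycle rank one. By (F1), $H$ is a cycle and $H_a=H$. This contradicts (F3).

**Case 2: $\delta=0$, $s=2$.** Then $H$ is a tree. By (F1) it is a path between the two non-bipartite pieces, and $H_a=H$. By (F2) and (F5), $G$ is a dumbbell with two loops.

**Case 3: $\delta=0$, $s=1$.** Let $K$ be the non-bipartite piece. The graph $H$ has exactly one cycle. Since $H_a$ has at most one leaf, it contains this cycle.

Suppose $H$ is this cycle, so that it is pendant at $K$. Then $a$ is constant on $S$. The all-ones vector lies in the lattice (1) by Lemma 1, so it equals $a$. Thus $\nu(p+q)\in\mathbb NK$. Since $\nu=1$ or $K$ is simple, $pq$ is an edge of $K$. This contradicts (F3).

So $H$ is a cycle with a tail ending at $K$. By (F3) and (F1), $H_a=H$. By (F2), (F4) and (F5), $G$ is a dumbbell with one loop.

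**Case 4: $\delta=0$, $s=0$.** All pieces are bipartite, so $G$ is simple. The graph $H$ has cycle rank two and no leaves, so it has one of the three shapes below. Since $H_a$ has no leaves, it contains a cycle. In the first two shapes, (F3) and (F1) then force $H_a=H$.

*(a) Two disjoint cycles joined by a path.* By (F2) and (F4), $G$ is a dumbbell.

*(b) Two cycles meeting in one node $J$.* Then $G=J\cup P\cup P'$, where $P$ joins $p,q$ and $P'$ joins $p',q'$. Both paths are odd, and the four vertices are distinct. Since $G$ is not bipartite, we may assume that $p,q$ have the same colour in $J$.

We have $a_p=a_q>0$ and $a_{p'}=a_{q'}>0$. By Lemma 1, both $p'$ and $q'$ have the other colour, and $a_p=a_{p'}$. So $\nu a|_J$ is the degree vector of a regular bipartite multigraph on these four vertices whose edges come from $J$. It has a perfect matching, say $e=pp'$ and $e'=qq'$.

If $e,e'$ lie in one block of $J$, then $J$ is a strip with these end rungs, by Lemma 3(b) and (F1). So $G$ is a band.

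Otherwise $J=J_1\cup J_2$, where $J_1\ni e$ and $J_2\ni e'$ are ring graphs meeting in a vertex $v$. Take disjoint copies of $J_1$ and $J_2$, and join the ends of $e$ to those of $e'$ by $P$ and $P'$. By Lemma 3(a), the resulting graph $R$ is an extension of the even cycle formed by $e,P,e',P'$. So $R$ is a ring graph.

Identifying the two copies of $v$ gives $G$. The copies are non-adjacent because $G$ is simple, and have opposite colours because $G$ is not bipartite. So $G$ is a pinched ring graph.

*(c) Three internally disjoint paths between two nodes.* Suppose first that $H_a=H$. All other nodes are then single edges. The lattice (1) consists of the vectors that are constant on each of the three paths, with values satisfying two equations of the form $\pm c_1\pm c_2\pm c_3=0$.

If the equations are proportional, the lattice has rank two. If not, then up to an overall sign they differ in exactly one coefficient, which forces some $c_i=0$. Both are impossible.

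So $H_a$ is a cycle. By (F2), each of its nodes contains the edge joining its two links in $H_a$. These edges form an even cycle $C$ of $G$. Choose a link $v$ outside $H_a$, and split $v$ into two vertices, one for each piece containing it. Call the resulting graph $R$.

Deleting the link $v$ from $H$ leaves a connected graph whose only cycle is $H_a$. So $R$ is obtained from $C$ by attaching ring graphs along edges of $C$, and then attaching further ring graphs at single vertices. By Lemma 3(a), $R$ is a ring graph. As in (b), $G$ is a pinched ring graph.

This proves Proposition 5 and Theorems A and B. ∎

## 5. Initial ideals: proof of Theorem C

Call a graph *good* if its ideal has a binomial generating set whose leading monomials, for some monomial order, are pairwise coprime. Such a set is a Gröbner basis. Conversely, if an initial ideal is a complete intersection, the reduced Gröbner basis is such a set. So being good is equivalent to having a CI initial ideal.

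Suppose Lemma 4 applies with $F_-$ empty and $F_+$ good. The variables of $x^{g^-}$ do not occur in $F_+$. Compare monomials first by their total degree in these variables, and break ties by an extension of the order used for $F_+$. Then $f_g$ has leading monomial $x^{g^-}$, so $G$ is good.

By Section 3, this covers extensions of good graphs, ring graphs (hence pinched ring graphs), and bands. After possibly replacing $g$ by $-g$, it also covers dumbbells with at most one wheel or with a bar of odd length.

Now let $G$ be an extension of a dumbbell with two wheels and an even bar. Let $z$ be the dumbbell vector $g$, or the vector of a cell of one of the two fans. The subgraph induced on the vertices covered by $z$ consists of the support of $z$ and, for a cell, possibly a chord $pq$ that makes it non-bipartite. In either case its lattice has rank one, so it equals $\mathbb Zz$.

Hence $x^{z^+}$ and $x^{z^-}$ are the only monomials of their $\partial$-degree. As they are coprime, every binomial generating set of $I_G$ contains $\pm f_z$.

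The two wheels have opposite signs. So, for any order, the leading monomial of $f_g$ contains both end rungs of one fan, say with rungs $r_0,\dots,r_k$. In each of the $k$ cells of this fan the two rungs are adjacent, so each monomial of the cell's binomial contains a rung. Pairwise coprime leading monomials would require $k$ distinct rungs among $r_1,\dots,r_{k-1}$. So $G$ is not good. ∎

The smallest exception consists of two copies of $K_4$ minus an edge, glued at a vertex that has degree two in each.

## 6. Embeddings: proof of Theorem D

An extension embeds in every surface in which the original graph does, because an ear can be drawn alongside its edge. Bells and dumbbells are planar, so (O3) preserves planarity.

Let $G$ be obtained by pinching $b,w$ in a ring graph $R$. Consider the chain of blocks from $b$ to $w$. By Lemma 3(b), each of these blocks is an edge, or an extension of a strip containing the two vertices at which the chain enters and leaves it. These edges and strips form an outerplanar graph $R_0$, and $R$ is an extension of $R_0$. Identifying $b$ and $w$ through the outer face of $R_0$ shows that $G$ is planar.

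An untwisted band is planar: draw $P$ and $Q$ outside the polygon, along its sides.

For a twisted band, the polygon and a disc bounded by the closing cycle form a Möbius strip. So the band embeds in the projective plane.

In a twisted band, the sides together with $P$ and $Q$ form a Hamiltonian cycle whose chords are exactly the rungs. Each rung joins the two sides, and the rungs meet both sides in the same order. So any two disjoint rungs cross with respect to this cycle. Three pairwise disjoint rungs therefore give a subdivision of $K_{3,3}$.

If there are no three such rungs, apply König's theorem to the bipartite graph formed by the rungs. It gives two vertices that meet all rungs. Draw the rungs at one of these vertices inside the cycle, and the remaining rungs outside. Theorems A and B now give the result. ∎

## 7. The algorithm: proof of Theorem E

We treat each component separately. By Theorem D, every subgraph of a CI graph has a vertex with at most five other neighbours. Repeatedly removing such vertices gives, in linear time, an order in which each vertex has at most five later neighbours. We reject if this fails. Adjacency can then be tested in constant time, as in [CE].

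**Peeling.** We undo (O1) and (O2) for as long as possible. Maintain a partition of the edges into *threads*, which are paths or closed paths whose internal vertices have degree two. Initially each edge is a thread. Store the ends, length and edge list of each thread, and apply these rules:

1. Merge two different threads that meet at a vertex of degree two.
2. Delete a thread with an end of degree one, keeping its other end.
3. Delete a thread of odd length at least 3 with distinct adjacent ends, keeping the ends.
4. Delete a closed thread of even length, keeping its base vertex.

The current graph is always an induced subgraph, so the adjacency test remains valid. Each step lowers the number of threads and requires re-examining only a bounded number of threads and vertices. Each edge is deleted at most once. The total time, including listing the removed cells, is therefore linear.

The final graph $G^\circ$ has no vertex of degree one. It has no ear either, since an ear would be a thread covered by rule 3 or part of one covered by rule 4.

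By Lemma 2 and Section 3, $G$ is CI exactly when $G^\circ$ is. By Proposition 5, $G$ is a ring graph exactly when $G^\circ$ is a vertex. We can thus recognize ring graphs and list their cells in linear time. By Lemma 3(c) and the edge–cell incidence forest, we can also recognize strips with prescribed end rungs.

**Loops.** Using the block tree, cut $G$ at all looped cut vertices, giving each part a copy of the loop. The parts are induced subgraphs of linear total size, and have no looped cut vertices. By Lemma 2 and Theorem B, $G$ is CI exactly when all the parts are.

Peel each part. This creates no new cut vertex, so the result $X$ is irreducible. It remains to test $X$ against Proposition 5. A vertex and a loop are immediate.

**Dumbbells.** These are recognized from the block decomposition. A simple block $W$ is a bell with apex $y$ exactly in two cases: $W$ is an odd cycle, or $W-y$ is a cycle that the neighbours of $y$ cut into at least two arcs, exactly one of which is odd.

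**Pinched ring graphs.** Let $X$ be simple and non-bipartite. The algorithm of Cai and Schieber [CS] computes the intersection of all odd cycles in linear time. A pinched ring graph has a vertex in this intersection.

If $v$ is any such vertex, properly two-colour $X-v$ and split $v$ according to the colours of its neighbours. The resulting bipartite graph $R$ is connected, since otherwise $X$ would be bipartite. By Section 3, $I_X=I_R$. So $X$ is CI exactly when $R$ is a ring graph, which we can test.

**Bands.** Suppose $X$ is a band. Its $k$ cells and its closing cycle are glued cyclically along the rungs. Each vertex lies on exactly two edges that are not rungs. So among any three edges at a vertex of degree at least three, one is a rung $r=uv$.

Omitting the gluing along $r$ gives a strip $R$ with $k+1$ cells, whose end rungs are the two copies of $r$. Counting edges and cells shows that $R$ has two more vertices than $X$. So $u$ and $v$ have two copies each. The copies have opposite colours, because $X$ is not bipartite.

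Consequently $R$ is determined by $r$ and the induced colouring of $X-u-v$. This graph has at most two components, since the interiors of the two sides of $R$ cover its vertices. There are thus at most $3\cdot4$ candidates for $R$.

For each candidate, test whether it is a strip between the two copies of $r$. If it is, choose a cell whose two rungs are separated by two arcs of odd length, if one exists. Check directly whether $X$ is a band with these arcs as $P$ and $Q$. This check rules out false acceptance.

If $X$ is a band, the correct candidate has such a cell, namely the closing cycle. Moreover, any such cell passes the check. Cutting at one of its rungs as above shows that the other cells form a strip in $X$ with disjoint end rungs. Both arcs join vertices of equal colour, because $X$ is not bipartite.

Each test takes linear time. On acceptance we have a construction of $G$, and Section 3 turns it into minimal generators of total size $O(|E|)$. ∎
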